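\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Cf}{\mathbb{C}}
\newcommand{\dd}{\partial}
\newcommand{\detres}{{\rm det}_{\rm res}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\OP}{OP}

\begin{document}

\title{The Residue Determinant of an Arbitrary Elliptic Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
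\maketitle

\begin{center}{\bf Abstract}\end{center}

\medskip

We extend the residue determinant to every classical elliptic
pseudodifferential operator on a closed manifold. The operator need not have a
spectral cut or be homotopic to the identity. It may have any complex order and
may act between different bundles. The extension is canonical, is given by an
explicit local formula, and satisfies
\[
\detres(AB)=\detres(A)\,\detres(B)\,
e^{\frac12(\ord B\,\ind A-\ord A\,\ind B)} .
\]
It is therefore multiplicative on all operators of index zero, and this domain
cannot be enlarged. We also prove that every homomorphism, continuous or not,
from the group of invertible elliptic operators to an abelian group factors
through the principal symbol and the logarithm of this determinant.

\section{Definition and Properties of the Extended Determinant}

Let $M$ be a closed connected manifold of dimension $n\ge1$, and let $E,F$ be
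complex vector bundles over $M$ of positive rank. We write $\Psi^\alpha(E,F)$
for the classical pseudodifferential operators of order $\alpha\in\Cf$, and
$\Ell(E,F)$ for the elliptic ones of all complex orders. In a local
trivialization, $A\in\Psi^\alpha(E,F)$ has a symbol $a\sim\sum_{j\ge0}a_j$, with
$a_j(x,\xi)$ homogeneous of degree $\alpha-j$ in $\xi\neq0$. Except in
Theorem~\ref{t:ab} and its proof, we compute modulo smoothing operators, and
$A^{-1}$ denotes a parametrix.

An operator on $C^\infty(E)$ is {\em logarithmic of type} $c\in\Cf$ if its local
symbols are $c\log|\xi|\,I$ plus a classical symbol of order zero. For $X$
classical or logarithmic, the residue of Guillemin and Wodzicki
\cite{Gu,Wo1,Wo2,Ok} is
\[
\res X=(2\pi)^{-n}\int_M\int_{|\xi|=1}\tr\sigma_{-n}(X)(x,\xi)\,dS(\xi)\,dx ,
\]
where $\sigma_{-n}(X)$ is the term of degree $-n$ in the symbol.

Suppose that $A\in\Ell(E,E)$ has real order and a principal angle, that is,
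some ray from the origin misses the spectrum of $a_0(x,\xi)$ for all
$(x,\xi)$. Scott \cite{Sc} defined $\detres A=\exp(\res\log A)$. He showed that
this is a local invariant and proved \cite[Theorem 1.7]{Sc} that
\begin{equation}\label{e:scott}
\detres(AB)=\detres(A)\detres(B)
\end{equation}
provided that $A$, $B$ and $AB$ all have principal angles.

For operators homotopic to the identity, the principal angle can be dispensed
with by integrating $\res(A^{-1}dA)$ along a path from $I$. This is Wodzicki's
multiplicative residue; see \cite{Wo2,Ka} and \cite[\S\S1, 6]{KV}. That the
residue determinant is globally defined on the identity component of the group
of invertible operators of order zero was also proved by Lescure and Paycha
\cite{LP} and by Rochon \cite[Th\'eor\`eme 5]{Ro}.

There are in general many other components. Stably, they form the kernel of the
index map $K^1(S^*M)\to\mathbb Z$ \cite[Th\'eor\`eme 1]{Ro}. On each of them
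integration leaves a constant undetermined, and constants chosen by hand need
not give a local or diffeomorphism invariant functional. If $E\not\cong F$
there is no identity operator to start from. We shall see that all the
constants are fixed at once by asking for a local formula of the following
kind.

\begin{defn}\label{d:poly}
Let $\Phi$ be a function of finitely many operators of order zero between given
bundles, some of which are required to be elliptic. We call $\Phi$
{\em polynomial} if it is a finite sum of integrals
\[
\langle p\rangle=\int_U\int_{|\xi|=1}p\;dS(\xi)\,dx .
\]
Here $U$ is a coordinate patch over which the bundles are trivialized, and $p$
is a polynomial with coefficients in $C_c^\infty(U)$ in the following
variables:
\begin{itemize}
\item $\xi_1,\dots,\xi_n$, of degree $1$;
\item the entries of $\dd_x^\mu\dd_\xi^\nu a_j$, of degree $-j-|\nu|$, where $a$
is the symbol of any argument;
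\item the entries of $a_0^{-1}$, of degree $0$, where $a$ is the symbol of an
elliptic argument.
\end{itemize}
Every monomial of $p$ is required to have degree $-n$.
\end{defn}

Negative powers of $|\xi|$ are not allowed. The basic examples are the
{\em Laurent residues}, by which we mean finite sums of terms
\[
\res\big(D_0A_1^{\pm1}D_1A_2^{\pm1}\cdots A_k^{\pm1}D_k\big),
\]
where the $A_i$ are among the arguments and the $D_i$ are fixed differential
operators.

A family $A_t$ in $\Ell(E,F)$ is {\em smooth} if its order is smooth in $t$ and
the homogeneous terms of its local symbols are smooth in $(t,x,\xi)$. The
operators $A_t^{-1}\dot A_t$ and $\dot A_tA_t^{-1}$ are then logarithmic.

\begin{thm}\label{t:exist}
For each pair $E,F$ there is exactly one function $L:\Ell(E,F)\to\Cf$ with the
following two properties.
\begin{enumerate}
\item[(i)] Along every smooth family,
\[
\frac{d}{dt}L(A_t)=\tfrac12\res(A_t^{-1}\dot A_t)+\tfrac12\res(\dot A_tA_t^{-1}).
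\]
\item[(ii)] The restriction of $L$ to operators of order zero is polynomial.
\end{enumerate}
It is given by \eqref{e:L0} and \eqref{e:L} below. In particular, $L(A)$ is the
integral over $S^*M$ of a density determined at each point by finitely many
derivatives of $a_0,\dots,a_n$ at that point.
\end{thm}

To write down the formula, choose functions $f_1,\dots,f_m$ and vector fields
$Z_1,\dots,Z_m$ with
\begin{equation}\label{e:frame}
\sum_r df_r\otimes Z_r={\rm Id}_{TM}.
\end{equation}
The coordinates of an embedding $M\subset\mathbb R^m$ and their gradients will
do. Fix a connection $\nabla$ on each bundle, and define linear maps of
$\Psi^0(E,F)$ by
\[
V_{rs}A=[A,f_r]\,\nabla_{Z_s}.
\]
These act on functionals as vector fields,
\[
(V_{rs}\Phi)(A_1,\dots,A_k)=\frac{d}{dt}\Big|_{t=0}
\Phi(A_1+tV_{rs}A_1,\dots,A_k+tV_{rs}A_k),
\]
and they preserve the class of Laurent residues. Let
$C=\sum_{r,s}V_{rs}V_{sr}$, acting on functionals, and put
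\begin{gather*}
q_K(t)=\prod_{c=1}^{20K^2}\Big(1-\frac tc\Big)^{K+1},\qquad
g(t)=\frac{1-q_n(t)}{t},\\
\Theta(A)=\sum_{r,s}\res\big(A^{-1}V_{sr}V_{rs}A
-A^{-1}(V_{rs}A)A^{-1}(V_{sr}A)\big).
\end{gather*}
On operators of order zero, $L$ is the Laurent residue
\begin{equation}\label{e:L0}
L_0=g(C)\,\Theta .
\end{equation}
Let $Q\in\Psi^1(E,E)$ be elliptic, self-adjoint and positive definite, with
scalar principal symbol. For $A$ of order $\alpha\in\Cf$,
\begin{equation}\label{e:L}
L(A)=L_0(AQ^{-\alpha})+\frac\alpha2\res(\log Q)
+\frac\alpha2\res\big(A(\log Q)A^{-1}\big).
\end{equation}
By the uniqueness in Theorem~\ref{t:exist}, the result is independent of all
these choices.

\begin{defn}
The {\em residue determinant} of $A\in\Ell(E,F)$ is $\detres A=e^{L(A)}$.
\end{defn}

Our main result removes all the hypotheses from \eqref{e:scott}.

\begin{thm}\label{t:mult}
Let $A\in\Ell(F,F')$ and $B\in\Ell(E,F)$ have orders $\alpha,\beta\in\Cf$. Then
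\begin{equation}\label{e:mult}
L(AB)=L(A)+L(B)+\tfrac12\big(\beta\ind A-\alpha\ind B\big).
\end{equation}
If $A$ has real order and a principal angle, then $L(A)=\res\log A$.
\end{thm}

Thus \eqref{e:scott} holds for any two elliptic operators of index zero, and in
particular for any two invertible ones. It also holds for any two of order
zero. In general, \eqref{e:mult} says that $(\ord,\ind,L)$ is a homomorphism to
the complex Heisenberg group. No other extension can avoid a correction term:

\begin{cor}\label{c:sharp}
Let $\mathcal S\subset\Ell(E,E)$ be a semigroup containing the operators with a
principal angle. Then $\exp(\res\log A)$ extends to a multiplicative function
$\mathcal S\to\Cf^*$ if and only if every element of $\mathcal S$ has index
zero.
\end{cor}

The uniqueness statement also gives $L$ the expected symmetries.

\begin{cor}\label{c:nat}
$L$ is invariant under diffeomorphisms, and under composition on either side
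with bundle isomorphisms. For the adjoint, the complex conjugate, the direct
sum of two operators of equal order, and the lift to a connected $k$-sheeted
covering $\pi$,
\begin{gather*}
L(A^*)=L(\overline A)=\overline{L(A)},\\
L(A\oplus B)=L(A)+L(B),\qquad L(\pi^*A)=kL(A).
\end{gather*}
If $A$ has order $\alpha$ with $\re\alpha>0$, then
\begin{equation}\label{e:modulus}
\log|\detres A|=-\re\alpha\,\Big(\zeta(A^*A,0)
+\tfrac12\dim\Ker A+\tfrac12\dim\Ker A^*\Big).
\end{equation}
\end{cor}

Here $\zeta(P,s)$ is the meromorphic continuation of $\sum\lambda^{-s}$, the
sum being over the nonzero eigenvalues of $P$.

\medskip

\noindent{\bf Example.} On the circle, for every elliptic $A$,
\[
L(A)=\frac1{2\pi}\int_{S^1}\sum_{\xi=\pm1}
\tr\Big(a_0^{-1}\big(a_1+\tfrac i2\dd_x\dd_\xi a_0\big)\Big)\,dx .
\]
Indeed, in order zero $\dd_\xi a_0=0$, and the right side is polynomial with
differential $\res(A^{-1}dA)$. The general case follows from \eqref{e:L} on
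taking $Q$ with symbol $|\xi|$.

\medskip

\noindent{\bf Example.} Let $\overline\dd_E$ be a Cauchy--Riemann operator on a
bundle $E$ over a closed Riemann surface $\Sigma$. Unless $\Sigma$ is a torus,
it acts between non-isomorphic bundles. We claim that
\[
\detres(\overline\dd_E)=\exp\Big(\frac{\chi(\Sigma)\rk E}{12}\Big).
\]
The constant heat coefficient gives
$\res\log(\overline\dd_E^{\,*}\overline\dd_E)=-\deg E-\chi(\Sigma)\rk E/3$; see
\cite[\S1]{Sc} and \cite{Gi}. The index is $\deg E+\chi(\Sigma)\rk E/2$. By
\eqref{e:mult} and Corollary~\ref{c:nat}, $2\re L(\overline\dd_E)$ is the sum
of these two numbers.

It remains to see that $L(\overline\dd_E)$ is real. Up to bundle isomorphisms,
the Cauchy--Riemann operators for all complex structures with the given
orientation are $\nabla^{0,1}-\mu\nabla^{1,0}+b$, where $|\mu|<1$ and $b$ is a
bundle map. On this convex set $L$ is holomorphic along complex lines, by (i),
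and has constant real part. So it depends only on the genus, the rank and the
degree. Complex conjugation preserves these three numbers and conjugates $L$.

\medskip

The last theorem says that, apart from functions of the principal symbol, no
further determinant exists. Let $G$ be the group of invertible elliptic
operators on $C^\infty(E)$ of all complex orders, and let $\Gamma$ be the group
of their principal symbols.

\begin{thm}\label{t:ab}
The principal symbol and $L$ induce an isomorphism of abstract groups
\[
G/[G,G]\;\cong\;\Gamma/[\Gamma,\Gamma]\times\Cf .
\]
Hence every homomorphism from $G$ to an abelian group has the form
$A\mapsto\varphi_1(a_0)\,\varphi_2(L(A))$, for unique homomorphisms $\varphi_1$
on $\Gamma$ and $\varphi_2$ on $(\Cf,+)$.
\end{thm}

The closest earlier result is the classification by Lescure and Paycha
\cite{LP}, which treats the identity component by differentiating a determinant
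to obtain a trace. Theorem~\ref{t:ab} covers all components and assumes no
regularity.

\begin{rem}
The construction of $L$ rests on the fact that $C$ is invertible on polynomial
functionals, its leading part being the Casimir operator of $\mathfrak{gl}_n$.
Contracting a complex with a Casimir operator is a classical device \cite{CE},
as is the use of Weyl's invariant theory for local spectral invariants
\cite{ABP,Gi}. The path integral definition depends on Wodzicki's theorem
\cite{Wo1} that $\res P=0$ for a projection $P$ of order zero. We do not use
that theorem. It follows from (i) applied to the loop $I+(e^{2\pi it}-1)P$.
\end{rem}

\section{Preliminaries}

We use the following known facts.

First, $\res(ST)=\res(TS)$ for classical operators whose orders add up to an
integer \cite{Wo2,Gu,KV}. The residue is well defined and linear on logarithmic
operators \cite{Ok}.

Second, the powers $Q^z$ are classical of order $z$, and
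$\frac d{dz}Q^z=Q^z\log Q$, where $\log Q$ is logarithmic of type $1$. So every
logarithmic operator of type $c$ lies in $c\log Q+\Psi^0$. More generally, if
$A$ has real order and a principal angle, its symbolic powers $A^t$ form a
smooth one-parameter group with generator $\log A$ \cite{Se,KV,Sc}.

Third, if $P$ is elliptic, self-adjoint and nonnegative, of order $d>0$, then
by \cite[Theorem 1.8]{Sc} and its proof
\begin{equation}\label{e:zeta}
\res\log P=-d\,\big(\zeta(P,0)+\dim\Ker P\big).
\end{equation}

The next lemma restates the residue formula for the index in \cite[\S1]{Sc};
compare also \cite{MN}.

\begin{lem}\label{l:index}
Let $A\in\Ell(E,F)$, and let $X$ be logarithmic of type $c$ on $C^\infty(E)$.
Then $AXA^{-1}$ is logarithmic of type $c$, and
\[
\res(AXA^{-1})-\res X=c\ind A .
\]
\end{lem}

\begin{proof}
The terms containing $\log|\xi|$ in the symbol of $AXA^{-1}$ add up to
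$c\log|\xi|$ times the symbol of $AA^{-1}$. This proves the first assertion.

The difference of residues vanishes for $X\in\Psi^0$, so it equals
$c\,\iota(A)$ for a number $\iota(A)$ independent of $X$. Put
$D=AQ^{1-\alpha}$, where $\alpha=\ord A$. Taking $X=\log Q$ shows that
$\iota(A)=\iota(D)$. Since $D\log(D^*D)D^{-1}=\log(DD^*)$, and $D^*D$ and
$DD^*$ have the same nonzero spectrum, \eqref{e:zeta} gives
\[
2\iota(D)=2\dim\Ker D-2\dim\Ker D^*=2\ind A. \qedhere
\]
\end{proof}

Let $A=A_t$ be a smooth family of order $\alpha=\alpha(t)$, and put
$A'=AQ^{-\alpha}$. This is a smooth family of order zero, so $\ind A=\ind A'$
is constant. Moreover,
\[
A^{-1}\dot A=Q^{-\alpha}(A')^{-1}\dot A'\,Q^{\alpha}+\dot\alpha\log Q .
\]
Thus $A^{-1}\dot A$ and its conjugate $\dot AA^{-1}$ are logarithmic of type
$\dot\alpha$, and
\begin{equation}\label{e:family}
\begin{split}
\res(A^{-1}\dot A)&=\res\big((A')^{-1}\dot A'\big)+\dot\alpha\res\log Q,\\
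\res(\dot AA^{-1})&=\res(A^{-1}\dot A)+\dot\alpha\ind A .
\end{split}
\end{equation}

Finally, we need some representation theory of $GL_n(\Cf)$ \cite{We}. Rational
representations are completely reducible. Let $e_{kl}$ be the matrix units. On
the irreducible representation with highest weight
$\lambda_1\ge\dots\ge\lambda_n$, where $\lambda_i\in\mathbb Z$, the Casimir
element $\sum e_{kl}e_{lk}$ acts by
\begin{equation}\label{e:casimir}
c_\lambda=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j).
\end{equation}
This is a positive integer unless the representation is trivial.

Let $W=\Cf^n$. By the first fundamental theorem, a nonzero tensor in
$W^{\otimes u}\otimes (W^*)^{\otimes v}$ which transforms by the character
$\det$ exists only if $u=v+n$. It is then a linear combination of tensors
obtained by pairing each factor $W^*$ with a factor $W$ through the identity
tensor, and placing the alternating tensor in the remaining $n$ factors.

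\section{Proofs}

In a local trivialization, with $D_x=-i\dd_x$, symbols compose according to
\begin{equation}\label{e:comp}
(a\circ b)_j=\sum_{|\gamma|+k+l=j}\frac1{\gamma!}\,
\dd_\xi^\gamma a_k\,D_x^\gamma b_l .
\end{equation}
Give the entries of $\dd_x^\mu\dd_\xi^\nu a_j$ the {\em weight} $j+|\mu|$. Give
the other variables in Definition~\ref{d:poly}, and the coefficients, weight
zero. The {\em size} of a monomial is its total weight plus the number of its
factors $\xi_i$.

Let $a$ be elliptic of order zero. Solving $a\circ b=I$ recursively shows that
the entries of $b_j$ are polynomials of degree $-j$ and weight $j$ with no
factors $\xi_i$. By \eqref{e:comp} and a partition of unity, Laurent residues
are therefore polynomial. Moreover, the functional
\begin{equation}\label{e:omega}
\omega(A,H)=\res(A^{-1}H),\qquad A,H\in\Psi^0(E,F),\quad A\text{ elliptic},
\end{equation}
is represented by monomials of weight and size $n$.

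\begin{prop}\label{p:key}
Let $\Phi$ be a polynomial functional represented by monomials of size at most
$K$, where $K\ge n$. Then $q_K(C)\Phi=0$. In particular, a polynomial
functional whose differential vanishes is identically zero.
\end{prop}

\begin{proof}
The second assertion follows from the first, because $d\Phi=0$ implies
$C\Phi=0$, while $q_K(0)=1$. For the first we may work in one patch $U$. We
treat the variables of Definition~\ref{d:poly} as independent indeterminates.

\smallskip
{\em Step 1: the leading part of $C$.} The symbol of $[A,f_r]$ is
$\sum_{\gamma\ne0}\dd_\xi^\gamma a\,D_x^\gamma f_r/\gamma!$, and that of
$\nabla_{Z_s}$ is $i\sum_lZ_s^l\xi_l$ plus a matrix function of $x$. By
\eqref{e:comp}, the term of degree $-j$ in the symbol of $V_{rs}A$ is
\begin{equation}\label{e:V}
\sum_{k,l}(\dd_{x_k}f_r)Z_s^l\;\xi_l\dd_{\xi_k}a_j+\cdots .
\end{equation}
The omitted terms are linear in the $\xi$-derivatives of $a_0,\dots,a_{j-1}$,
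with coefficients that are smooth in $x$ and polynomial of degree at most one
in $\xi$.

Let $1_k$ be the $k$th unit multi-index. Define derivations $\tau_{kl}$ of the
polynomial algebra, linear over $C^\infty(U)$, by
\begin{gather*}
\tau_{kl}\,\xi_i=-\delta_{ik}\xi_l,\qquad \tau_{kl}\,a_0^{-1}=0,\\
\tau_{kl}\,\dd_x^\mu\dd_\xi^\nu a_j=\nu_l\,\dd_x^\mu\dd_\xi^{\nu-1_l+1_k}a_j .
\end{gather*}
This is the natural action of $e_{kl}$ when the $\dd_{\xi_i}$ are regarded as
the standard basis of $W$ and the $\xi_i$ as the dual basis.

If every $a_j$ of every argument is varied in the direction
$\xi_l\dd_{\xi_k}a_j$, then a polynomial $p$ varies by
$\xi_l\dd_{\xi_k}p+\tau_{kl}p$, where $\dd_{\xi_k}p$ is the total derivative.
It is enough to check this on the generators, where it is the Leibniz rule.

Suppose that $p$ has degree $-n$. Then $\xi_lp$ is homogeneous of degree $1-n$,
so $\dd_{\xi_k}(\xi_lp)$ has integral zero over the unit sphere, by the
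divergence theorem on a spherical shell. Under the integral we may therefore
replace $\xi_l\dd_{\xi_k}p$ by $-\delta_{kl}p$. Put
$\rho_{kl}=\tau_{kl}-\delta_{kl}$, which is the natural action twisted by
$\det^{-1}$. From \eqref{e:V} we obtain
\begin{equation}\label{e:Vp}
V_{rs}\langle p\rangle=\Big\langle\sum_{k,l}(\dd_{x_k}f_r)Z_s^l\,\rho_{kl}\,p
+N_{rs}\,p\Big\rangle .
\end{equation}
Here $N_{rs}$ collects the omitted terms of \eqref{e:V} and the terms in which
an $x$-derivative falls on $(\dd_{x_k}f_r)Z_s^l$. It is $C^\infty(U)$-linear,
preserves degree, lowers weight by at least one, and adds at most one factor
$\xi_i$. The $\rho_{kl}$ preserve degree, weight and size. So \eqref{e:Vp}
increases neither weight nor size.

Let $\mathcal F_w$ be the space of the $\langle p\rangle$ for which all
monomials of $p$ have size at most $K$ and weight at most $w$. These spaces are
preserved by $C$, and $\mathcal F_{-1}=0$. For such $p$, \eqref{e:frame} and
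\eqref{e:Vp} give
\begin{equation}\label{e:Cp}
C\langle p\rangle\equiv\Big\langle\sum_{k,l}\rho_{kl}\rho_{lk}\,p\Big\rangle
\pmod{\mathcal F_{w-1}} .
\end{equation}

\smallskip
{\em Step 2: invariants vanish.} Take a monomial of degree $-n$ with
coefficient $1$, having $u$ derivatives in $\xi$ and $v$ factors $\xi_i$, and
let these $u+v$ indices take all possible values. The resulting monomials span
a $\rho$-module which is a quotient of
\begin{equation}\label{e:tensor}
W^{\otimes u}\otimes(W^*)^{\otimes v}\otimes{\det}^{-1}.
\end{equation}
If $J$ is the sum of the subscripts $j$ of its factors
$\dd_x^\mu\dd_\xi^\nu a_j$, the degree condition reads
\begin{equation}\label{e:degree}
v-u-J=-n .
\end{equation}
We claim that an invariant element of this module vanishes when evaluated on
symbols of order zero.

By complete reducibility, the element lifts to an invariant of
\eqref{e:tensor}. If it is nonzero, then $u=v+n$, and so $J=0$. The element is
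thus a combination of expressions in which each $\xi_i$ is contracted with a
derivative $\dd_{\xi_i}$ and the other $n$ derivatives are antisymmetrized. By
Euler's identity, the contractions can be removed at the cost of a constant
factor. If two of the antisymmetrized derivatives fall on the same function,
the result is zero. Otherwise the expression is a multiple of a Jacobian
\[
\det\big(\dd_{\xi_k}h_l\big)_{k,l=1}^n ,
\]
where each $h_l$ is an entry of some $\dd_x^\mu a_0$. The $h_l$ are homogeneous
of degree zero, so $\sum_k\xi_k\dd_{\xi_k}h_l=0$ and the Jacobian vanishes.
This proves the claim.

\smallskip
{\em Step 3: conclusion.} For monomials of size at most $K$ we have $v\le K$,
and $u\le 2K$ by \eqref{e:degree}. Every highest weight $\lambda$ in
\eqref{e:tensor} then satisfies $\sum|\lambda_i|\le u+v+n\le4K$. Hence
$c_\lambda\le16K^2+4K(n-1)\le20K^2$.

The space $\mathcal F_w$ is spanned by functionals $\langle\phi\,p\rangle$,
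where $\phi\in C_c^\infty(U)$ and $p$ lies in an irreducible summand of one of
the modules of Step 2. If the summand is trivial, the functional is zero.
Otherwise $1\le c_\lambda\le20K^2$, and
$(C-c_\lambda)\langle\phi\,p\rangle\in\mathcal F_{w-1}$ by \eqref{e:Cp}. So
$\prod_{c=1}^{20K^2}(1-C/c)$ maps $\mathcal F_w$ into $\mathcal F_{w-1}$, and
its $(K+1)$st power annihilates $\mathcal F_K$.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem~\ref{t:exist}}

\begin{proof}
We begin in order zero. For a functional $\Phi(A)$, regard its differential
$d\Phi(A,H)$ as a functional of two arguments. By the chain rule, $d$ commutes
with each $V_{rs}$.

Put $\theta_{sr}(A)=\res(A^{-1}V_{sr}A)$. With $\omega$ as in \eqref{e:omega},
\begin{align*}
(V_{sr}\omega)(A,H)&=\res\big(A^{-1}V_{sr}H-A^{-1}(V_{sr}A)A^{-1}H\big),\\
d\theta_{sr}(A,H)&=\res\big(A^{-1}V_{sr}H-A^{-1}HA^{-1}(V_{sr}A)\big).
\end{align*}
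These are equal because $\res$ is a trace. Since
$\Theta=\sum V_{rs}\theta_{sr}$, it follows that $C\omega=d\Theta$.
Proposition~\ref{p:key} gives $q_n(C)\omega=0$, and so
\begin{equation}\label{e:dL0}
dL_0=g(C)\,d\Theta=g(C)C\omega=\omega-q_n(C)\omega=\omega .
\end{equation}

Now define $L$ by \eqref{e:L}, so that (ii) holds. By Lemma~\ref{l:index},
\[
L(A)=L_0(AQ^{-\alpha})+\alpha\res\log Q+\tfrac12\alpha\ind A .
\]
Differentiating this with the help of \eqref{e:dL0} and \eqref{e:family}
gives (i).

By \eqref{e:V}, $\theta_{sr}$ is represented by monomials of weight at most
$n$. By \eqref{e:Vp}, so is $L_0$. Such monomials involve only
$a_0,\dots,a_n$. The locality assertion for arbitrary order then follows from
\eqref{e:L} and \eqref{e:comp}.

The difference of two functions satisfying (i) and (ii) is constant along
smooth families. In order zero it is polynomial, so it vanishes there by
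Proposition~\ref{p:key}. The family $AQ^{-t\alpha}$, $0\le t\le1$, joins any
$A$ to an operator of order zero. Hence the difference vanishes everywhere.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem~\ref{t:mult}}

\begin{proof}
Let $A$ and $B$ vary in smooth families, and put $T=AB$. Then
\begin{align*}
T^{-1}\dot T&=B^{-1}(A^{-1}\dot A)B+B^{-1}\dot B,\\
\dot TT^{-1}&=\dot AA^{-1}+A(\dot BB^{-1})A^{-1}.
\end{align*}
By (i) and Lemma~\ref{l:index},
\[
\frac d{dt}\big(L(AB)-L(A)-L(B)\big)
=\tfrac12\big(\dot\beta\ind A-\dot\alpha\ind B\big).
\]
So the difference of the two sides of \eqref{e:mult} is constant along smooth
families, and we may assume that $\alpha=\beta=0$. It is then
$L_0(AB)-L_0(A)-L_0(B)$, which is a Laurent residue in the pair $(A,B)$. Its
differential is zero, so it vanishes by Proposition~\ref{p:key}.

In particular, $L(I)=0$. If $A$ has real order and a principal angle, then (i)
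gives $\frac d{dt}L(A^t)=\res\log A$. Integration from $0$ to $1$ completes the
proof.
\end{proof}

\bigskip

\noindent{\bf Proof of Corollaries~\ref{c:sharp} and \ref{c:nat}}

\begin{proof}
If all indices in $\mathcal S$ vanish, $e^L$ is a multiplicative extension.
Conversely, let $\Delta$ be such an extension and let $A\in\mathcal S$.
Replacing $A$ by $AQ^k$, which has the same index, we may assume that
$\re\alpha>0$. The identity $(AA^*)A=A(A^*A)$ forces
$\Delta(AA^*)=\Delta(A^*A)$. Both operators have a principal angle, and by
\eqref{e:zeta} the ratio of their determinants is $\exp(2\re\alpha\,\ind A)$.
Hence $\ind A=0$.

The functions $\overline{L(A^*)}$, $\overline{L(\overline A)}$ and
$L(\pi^*A)/k$ all satisfy (i) and (ii). So do the transforms of $L$ by
diffeomorphisms and bundle isomorphisms. For the adjoint one uses
$\res X^*=\overline{\res X}$, which holds for classical $X$ and, by
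\eqref{e:zeta}, for $X=\log Q$. By uniqueness, all these functions equal $L$.

The function $L(A\oplus B)-L(A)-L(B)$ is constant along smooth families of
equal order, and is a Laurent residue in order zero. It therefore vanishes by
Proposition~\ref{p:key}. Finally, \eqref{e:mult} gives
$L(A^*A)=2\re L(A)-\re\alpha\,\ind A$, and \eqref{e:modulus} follows from
\eqref{e:zeta}.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem~\ref{t:ab}}

\begin{proof}
Write $\Psi^j=\Psi^j(E,E)$ and $(S,T)=STS^{-1}T^{-1}$. Let $[T]$ be the class of
$T$ in $G/[G,G]$, and let $\det_F$ be the Fredholm determinant. Recall that an
elliptic operator of index zero becomes invertible after adding a suitable
smoothing operator.

By Theorem~\ref{t:mult}, $L$ is a homomorphism on $G$. By (i),
\begin{equation}\label{e:jump}
L(T+R)-L(T)=\res R\qquad(T\in I+\Psi^{-1},\ R\in\Psi^{-n}).
\end{equation}
So $L$ takes every complex value on $G\cap(I+\Psi^{-1})$, and the map in the
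theorem is onto. To see that it is injective, we must show that
\begin{equation}\label{e:goal}
T\in G\cap(I+\Psi^{-1}),\quad L(T)=0\quad\Longrightarrow\quad[T]=1 .
\end{equation}

\smallskip
{\em Step 1: the linearized problem.} This step is the usual argument for the
uniqueness of the residue; compare \cite{Gu,Wo2,Po}. Choose finitely many
$U_i\in G$ of two kinds.

Those of the first kind have positive scalar principal symbols $u_i$, and the
forms $d\log u_i$ span the cotangent space of $T^*M\setminus0$ at every point.
For example, take $Q$ together with the exponentials of operators of order zero
whose real scalar principal symbols embed $S^*M$ in a Euclidean space. Those of
the second kind are bundle automorphisms whose common commutant in each fibre
consists of the scalars. Put $\delta_iY=U_iYU_i^{-1}-Y$.

Let $R\in\Psi^{-j}$ with $j\ge1$. If $j=n$, assume that $\tr\sigma_{-n}(R)$ has
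integral zero over each component of $S^*M$. For $n\ge2$ this just says that
$\res R=0$. We claim that
\begin{equation}\label{e:lin}
R\equiv\sum_i\delta_iX_i\pmod{\Psi^{-j-1}},
\end{equation}
where $X_i\in\Psi^{1-j}$ has scalar principal symbol if $U_i$ is of the first
kind, and $X_i\in\Psi^{-j}$ if $U_i$ is of the second kind.

The terms of the second kind produce any traceless principal symbol. Indeed, in
each fibre the annihilator of their span under the trace pairing is the common
commutant.

A term of the first kind has principal symbol $-\sqrt{-1}\,H_iy_i$, where $y_i$
is the principal symbol of $X_i$ and $H_i$ is the Hamiltonian field of
$\log u_i$. For the Liouville measure, $H_iy_i={\rm div}(y_iH_i)$. Since the
$H_i$ span, it suffices to write the scalar part $h$ of $\sigma_{-j}(R)$ as the
divergence of a vector field homogeneous of degree $-j$. For $j\ne n$, use
$(n-j)^{-1}h\,\xi\cdot\dd_\xi$. For $j=n$, the hypothesis says that $h|_{S^*M}$
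is the divergence of a vector field on $S^*M$, and we extend that field
homogeneously. This proves \eqref{e:lin}.

\smallskip
{\em Step 2: reduction to smoothing operators.} Let $T$ be as in
\eqref{e:goal}. If $n=1$, the integrals of $\tr\sigma_{-1}(T-I)$ over the two
components of $S^*M$ have sum zero, by \eqref{e:jump}. The commutator
$(Q^z,e^{ix})$ has symbol $1+z/\xi+\cdots$, so after multiplying $T$ by such a
commutator we may assume that both integrals vanish.

For any $n$, we can now apply \eqref{e:lin} with $j=1$ and $R=T-I$. We have
$(U_i,e^{X_i})\equiv I+\delta_iX_i$ modulo $\Psi^{-2}$. After dividing $T$ by
the product of these commutators, we may assume that $T\in I+\Psi^{-2}$.

For $Y=(Y_i)$ with $Y_i\in\Psi^{-1}$, define, at first modulo smoothing
operators,
\[
P(Y)=\prod_i(U_i,I+Y_i)=\prod_i\big(I+(\delta_iY_i)(I+Y_i)^{-1}\big).
\]
If $X=(X_i)$ is as in \eqref{e:lin} with $j\ge2$, then
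\begin{equation}\label{e:newton}
P(Y+X)\equiv P(Y)+\sum_i\delta_iX_i\pmod{\Psi^{-j-1}} .
\end{equation}
To check this, note that $\delta_iX_i\in\Psi^{-j}$ and that each factor of $P$
lies in $I+\Psi^{-1}$. The change in $(I+Y_i)^{-1}$ has the order of $X_i$. It
is multiplied by $\delta_iY_i$, which has order $-2$ for the first kind and
$-1$ for the second, so it contributes only to $\Psi^{-j-1}$.

Starting from $Y=0$, use \eqref{e:lin} and \eqref{e:newton} to remove the terms
of degree $-2,-3,\dots$ from $T-P(Y)$. The condition at $j=n$ holds by
\eqref{e:jump}, because $L(T)=0$ and $L(P(Y))=0$. Sum the corrections
asymptotically, and make each $I+Y_i$ invertible by adding a smoothing
operator. Then $P(Y)\in[G,G]$ and $TP(Y)^{-1}\in I+\Psi^{-\infty}$.

We note a refinement for later use. If $T\in I+\Psi^{-n-2}$, the process starts
at $j=n+2$, so $Y_i\in\Psi^{-n-1}$. The trace class operators $Y_i$ and
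$U_iY_iU_i^{-1}$ then have the same nonzero eigenvalues with the same
multiplicities, since the corresponding generalized eigenvectors are smooth.
Hence $\det_FP(Y)=1$ in this case.

\smallskip
{\em Step 3: smoothing perturbations.} For $z\in\Cf^*$ and a smooth unit vector
$e$, let $\kappa(z)=[I+(z-1)e\otimes e^*]$. This is a homomorphism. It does not
depend on $e$, because any two choices are related by a unitary in
$I+\Psi^{-\infty}$. We claim that
\begin{equation}\label{e:kappa}
[T]=\kappa({\det}_FT)\qquad\text{for }T\in G\cap(I+\Psi^{-n-2}).
\end{equation}
The argument uses telescoping $2\times2$ blocks, a method familiar for compact
operators; compare \cite{BS}.

By the refinement in Step 2, we may take $T=I+S$ with $S$ smoothing. Both
factors in the polar decomposition of $T$ lie in $I+\Psi^{-\infty}$, so we may
also take $S$ normal and nonzero. Let $\lambda_1,\lambda_2,\dots$ be its
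nonzero eigenvalues in order of decreasing modulus, with orthonormal
eigenvectors $e_k$. The $\lambda_k$ are finite in number or decrease rapidly.

From $e_k=\lambda_k^{-1}Se_k$ we get $\|e_k\|_{H^s}\le C_s|\lambda_k|^{-1}$ for
all $s$. Interpolation with the $L^2$ norm improves this to
$\|e_k\|_{H^s}\le C_{s,\varepsilon}|\lambda_k|^{-\varepsilon}$ for all
$\varepsilon>0$. Consequently, a sum of $2\times2$ blocks acting on the planes
${\rm span}(e_k,e_{k+1})$ is smoothing whenever the blocks have norms
$O(|\lambda_{k+1}|^c)$ for some $c>0$.

Put $t_k=\prod_{l\ge k}(1+\lambda_l)$. The $t_k$ are bounded away from zero,
and $t_k-1=O(|\lambda_k|^{1/2})$ because $\sum|\lambda_l|^{1/2}<\infty$. Let
$T_k$ act as $\diag(t_{k+1}^{-1},t_{k+1})$ on ${\rm span}(e_k,e_{k+1})$ and as
the identity on the orthogonal complement. Then
\[
T=\big(I+(t_1-1)e_1\otimes e_1^*\big)\prod_{k\text{ odd}}T_k
\prod_{k\text{ even}}T_k,\qquad t_1={\det}_FT .
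\]
Let $E_+(z)$ and $E_-(z)$ be the upper and lower unipotent $2\times2$ matrices
with off-diagonal entry $z$. If $y^2=t-1$, then
\[
\diag(t^{-1},t)=E_+(-y/t)\,E_-(y)\,E_+(y)\,E_-(-y/t).
\]
For $z\ne0$ we also have
\[
E_+(z)=\big(\diag(1+|z|^{1/2},1),\;E_+(z|z|^{-1/2})\big),
\]
and similarly for $E_-$. So each $T_k$ is a product of four commutators of
blocks of the form $I+O(|\lambda_{k+1}|^{1/8})$, whose inverses have the same
form.

For $k$ of a fixed parity the planes are mutually orthogonal, and these blocks
assemble into invertible elements of $I+\Psi^{-\infty}$. Both products over $k$
therefore lie in $[G,G]$. This proves \eqref{e:kappa}.

\smallskip
{\em Step 4: $\kappa$ is trivial.} Together with Steps 2 and 3, this will prove
\eqref{e:goal}. It suffices to find elements of $[G,G]\cap(I+\Psi^{-n-2})$
whose Fredholm determinants fill a neighbourhood of $1$, since such a
neighbourhood generates $\Cf^*$.

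Let $n=1$, so that $E$ is trivial. Let $\Pi$ be the projection onto the
nonnegative Fourier modes, and put $X=\Pi e^{ix}\Pi$. The commutator $[X,X^*]$
is smoothing and has nonzero trace. Hence
$(e^{tX},e^{X^*})\in I+\Psi^{-\infty}$. Its determinant is $\exp(t\Tr[X,X^*])$,
by the Pincus--Helton--Howe formula for bounded operators with trace class
commutator \cite{HH}. This settles the case $n=1$.

Let $n\ge2$. We start from a standard additive identity; compare \cite{Po}. In
a trivializing patch, take compactly supported functions $\phi,\phi_1$ with
$\int\phi\,dx\ne0$ and $\phi_1=1$ near ${\rm supp}\,\phi$. Let $\psi(\xi)$ be
smooth, zero near $0$ and equal to $1$ for large $\xi$. For $1\le k\le n$ put
\[
B_k=\OP\big(\phi(x)\psi(\xi)\xi_k|\xi|^{-n}\big)\,\phi_1\in\Psi^{1-n}.
\]
Enlarge the list in Step 1 so that $U_k$, for $1\le k\le n$, is multiplication
by a positive function equal to $x_k+{\rm const}$ near ${\rm supp}\,\phi_1$.
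These operators are of the first kind. Put $Y_k^0=B_kU_k$ for $k\le n$, and
$Y^0_i=0$ otherwise. Then
\[
S_0:=\sum_i\delta_iY_i^0=\sum_k[U_k,B_k]
=\OP\Big(\sqrt{-1}\,\phi\sum_k\dd_{\xi_k}\big(\psi\,\xi_k|\xi|^{-n}\big)\Big)\phi_1 .
\]
The last sum has compact support in $\xi$, and its integral is the volume of
$S^{n-1}$. So $S_0$ is smoothing and $\Tr S_0\neq0$.

We have $P(tY^0)\in I+\Psi^{-2}$. Starting from $Y(t)=tY^0$, carry out the
corrections of Step 2 with target $I$, for $j=2,\dots,n+1$. Inductively, $Y(t)$
is a polynomial in $t$ of the form $tY^0+O(t^2)$. Indeed, the symbol of degree
$-j$ of $I-P(Y(t))$ is then a polynomial in $t$. It is divisible by $t^2$,
because the derivative of $P(Y(t))$ at $0$ is the smoothing operator $S_0$. For
$j=n$ its residue vanishes for all $t$, by \eqref{e:jump}. So \eqref{e:lin} can
be applied to each of its coefficients.

For small complex $t$ the operators $I+Y_i(t)$ are invertible, and we obtain
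\[
P(Y(t))\in[G,G]\cap(I+\Psi^{-n-2}).
\]
The function $P(Y(t))-I$ is holomorphic in trace norm. To see this, expand each
$(I+Y_i)^{-1}$ as a finite Neumann series with remainder
$(-Y_i)^{n+2}(I+Y_i)^{-1}$. The terms containing a remainder lie in
$\Psi^{-n-2}$ and are holomorphic in trace norm. The other terms form a
polynomial in $t$ with values, and hence coefficients, in $\Psi^{-n-2}$.

Thus $\det_FP(Y(t))$ is holomorphic, with value $1$ and derivative
$\Tr S_0\ne0$ at $t=0$. Its values fill a neighbourhood of $1$, as required.
\end{proof}

\end{document}
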